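# The exponential map of a Dini continuous $W^{1,2}$ metric of bounded curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponential map of a $C^{1,1}$ pseudo-Riemannian metric is known to be locally bi-Lipschitz. We prove this, in every dimension and signature, for Dini continuous $W^{1,2}$ metrics with bounded distributional curvature. We also obtain a second-order estimate for the exponential map and show that it characterizes bounded curvature. The Dini condition and the curvature bound are both sharp. Finally, we construct metrics of continuous curvature that are not $C^{1,1}$ in any chart, which answers a question of Kapovitch and Lytchak.

## 1. Introduction

Throughout, $M$ is a smooth manifold of dimension $n\ge2$. A *metric* is a continuous nondegenerate symmetric $(0,2)$-tensor field $g$ of arbitrary signature. It is *Dini* if locally its components have a modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r<\infty$.

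In coordinates, put $\Gamma_{i,jk}=\frac12(\partial_jg_{ik}+\partial_kg_{ij}-\partial_ig_{jk})$. The curvature tensor is $R=S(g)+Q(g)$, where
$$
S(g)_{ijkl}=\partial_k\Gamma_{i,jl}-\partial_l\Gamma_{i,jk},\qquad
Q(g)_{ijkl}=g^{ab}(\Gamma_{a,jk}\Gamma_{b,il}-\Gamma_{a,jl}\Gamma_{b,ik}). \tag{1}
$$
Here $S$ is a linear second-order operator with constant coefficients. Formula (1) defines a distribution whenever $g\in W^{1,2}_{\rm loc}$. This is the Geroch–Traschen regularity [GT], the standard minimal Sobolev regularity for distributional curvature.

### Previous results

* Kunzinger, Steinbauer and Stojković [KSS] proved that if $g\in C^{1,1}$, then $\exp_p$ is bi-Lipschitz near $0$ and totally normal neighborhoods exist. Minguzzi [Mi] independently proved this for Lipschitz sprays, together with strong differentiability at $0$ and a Gauss lemma.
* Hartman [H1, H2] showed that information on the curvature can replace second derivatives of $g$. In particular, $\exp_p$ is $C^1$ for a continuous connection with continuous exterior derivative. In Riemannian signature there is also Nikolaev's regularity theory under synthetic two-sided curvature bounds [BN].
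* Reintjes and Temple [RT2] showed that a connection in $L^q$ with curvature in $L^q$ becomes $W^{1,q}$ after a change of coordinates, provided $n<q<\infty$ (and $q>4$ if $n\le3$). In [RT1] they proved uniqueness of geodesics when $\Gamma\in L^{2q}$ and $R\in W^{1,q}$, $q>n$. The recent paper [KRSV] studies geodesics and causality for $g\in W^{1,q}$ and $R\in L^q$, $q>2n$.

Combining [RT2] with the methods available for $C^1$ metrics, one can reach metrics of bounded curvature in $W^{1,q}$ with $q>n$. I know of no result in general signature for $q\le n$. We reach $q=2$ in every dimension under the Dini condition, which is automatic when $q>n$.

### Results

A *$C^1$ chart* is a chart that is $C^1$-compatible with the smooth structure of $M$. Call it *regular* if, in that chart, $g\in C^1$ and $R\in L^\infty_{\rm loc}$.

By Lemma 1 below, any two $C^1$ charts in which $g\in C^1$ are $C^2$-compatible, and the Christoffel symbols transform as usual. So if regular charts cover $M$, they define geodesics and parallel transport unambiguously, as in [RT1]. These are the classical notions whenever $g$ is $C^1$ in the original atlas. The tangent bundle and the notion of a locally bi-Lipschitz map are the same in all $C^1$ charts. Norms on $M$ refer to a background Riemannian metric.

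**Theorem A.** *Let $g$ be a Dini metric with $g\in W^{1,2}_{\rm loc}$ and $R\in L^\infty_{\rm loc}$.*

1. *$M$ is covered by regular charts in which $g\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Every $v\in TM$ is the initial velocity of a unique maximal geodesic.*
2. *For every $p$, the map $\exp_p$ is a bi-Lipschitz homeomorphism from a neighborhood of $0\in T_pM$ onto a neighborhood of $p$. It is strongly differentiable at $0$, and it is a $C^1$ diffeomorphism near $0$ if $R$ is continuous. Every point has a basis of totally normal neighborhoods in the sense of [KSS].*
3. *Let $\mathcal P_v$ be parallel transport along $t\mapsto\exp_p(tv)$, $0\le t\le1$. For each compact $K\subset M$ there are $r,C>0$ such that, for every $p\in K$ and almost every $v\in T_pM$ with $|v|<r$,*
$$
|d_v\exp_p-\mathcal P_v|\le C|v|^2,\qquad g(d_v\exp_p(w),\mathcal P_vv)=g_p(w,v)\quad(w\in T_pM). \tag{2}
$$
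4. *Suppose smooth metrics $g_m$ converge to $g$ uniformly near $p$, with a common Dini modulus and uniformly bounded curvature. Then $\exp_p^{g_m}\to\exp_p^g$ uniformly near $0$.*

Every $C^{1,1}$ metric satisfies the hypotheses, so Theorem A contains the main theorem of [KSS].

The first estimate in (2) has a converse. Say that $g$ *admits second-order normal coordinates* if the following holds in a $C^1$ chart around each point. There are $r,C>0$ and a nondecreasing function $\sigma$ with $\sigma(0+)=0$ such that, for every nearby $p$, some Lipschitz map $e_p$ on $B_r(0)$ satisfies
$$
e_p(0)=p,\qquad |De_p(v)-I|\le\sigma(|v|),\qquad |(e_p^*g)(v)-g(p)|\le C|v|^2\quad\text{for a.e. }v. \tag{3}
$$
This condition involves no derivatives of $g$.

**Theorem B.** *A Dini metric admits second-order normal coordinates if and only if $M$ is covered by regular charts. In that case one may take $e_p=\exp_p$. For a Dini metric in $W^{1,2}_{\rm loc}$, these conditions are equivalent to $R\in L^\infty_{\rm loc}$.*

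**Theorem C.** *The following exist in every dimension $n\ge2$ and every signature.*

1. *A metric on the torus $\mathbb T^n$, of class $W^{2,q}$ for all $q<\infty$ and with continuous curvature, that is not $C^{1,1}$ in any $C^1$ chart on any nonempty open set.*
2. *For each concave modulus of continuity $\omega$ with $\int_0^1\omega(r)\,dr/r=\infty$: a $W^{1,2}$ metric near $0\in\mathbb R^n$, smooth away from $0$, with modulus $C\omega$ and $R=0$, such that for $v$ outside a proper linear subspace no geodesic leaves $0$ with velocity $v$.*
3. *For each smooth, positive, decreasing, integrable function $k$ on $(0,1)$ with $k(0+)=\infty$: a $C^1$ metric near $0\in\mathbb R^n$ with $|D^2g|\le Ck(|x^2|)$, for which $\exp_0$ is not Lipschitz on any neighborhood of $0$.*

By part 1, Theorem A cannot be reduced to the $C^{1,1}$ case by changing coordinates. Part 1 also gives a negative answer to the question in [KL, §1.3] whether every manifold with two-sided Alexandrov curvature bounds has coordinates in which the metric is $C^{1,1}$. By part 2, no non-Dini modulus suffices in Theorem A. By part 3, the theorem fails if the curvature is allowed to blow up, however slowly.

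**Methods and credit.** The main step is a nonlinear elliptic gauge, in divergence form, that can be constructed without differentiating $g$ (§3). A single regularity lemma (§4) then serves both Theorem A and its converse. The idea of using the Euclidean Laplacian regardless of signature is due to Reintjes and Temple. The iteration arguments follow Campanato's method (see [Gi]). Once $g$ is $C^1$, we use mollification and Jacobi fields as in [KSS]. That step is also close to Hartman's work, and I claim no novelty for it.

## 2. Notation and changes of chart

In coordinates, $|\cdot|$ is the Euclidean norm of an array, $(Du)_{ai}=\partial_iu_a$, and the divergence of a matrix is taken along rows. Traces and $\Delta$ are Euclidean. For a ball $B$, let $f_B$ be the mean of $f$, and put
$$
\|f\|_{s,B}=\Big(|B|^{-1}\int_B|f|^s\Big)^{1/s}.
$$
For $j=0,1$, let $E_j(f;B)$ be the $\|\cdot\|_{2,B}$-distance from $f$ to the polynomials of degree at most $j$. Thus $E_0(f;B)=\|f-f_B\|_{2,B}$.

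We use three standard facts.

* **Korn's inequality.** For $1<s<\infty$ and a ball $B$ of radius $r$,
$$\|Dw\|_{s,B}\le C(n,s)\big(\|Dw+Dw^\top\|_{s,B}+r^{-1}\|w\|_{s,B}\big).$$
The last term can be omitted if $(Dw)_B=0$.
* **Harmonic decay.** If $H$ is harmonic on $B_r$ and $\theta\le\frac12$, then $E_j(H;B_{\theta r})\le C(n)\theta^{j+1}E_j(H;B_r)$.
* **Campanato's criterion** [Ca]. If $0<\alpha<1$ and $E_j(f;B_r(x))\le Cr^{j+\alpha}$ for small $r$, locally uniformly in $x$, then $f\in C^{j,\alpha}_{\rm loc}$, with corresponding bounds.

For a test tensor density $\varphi$, formula (1) means
$$
\langle R(g),\varphi\rangle=\int\big(\Gamma_{i,jk}\partial_l\varphi^{ijkl}-\Gamma_{i,jl}\partial_k\varphi^{ijkl}+Q_{ijkl}\varphi^{ijkl}\big). \tag{4}
$$
This is jointly continuous in $(g,\varphi)$ for convergence in $C^0\cap W^{1,2}$, when the supports of $\varphi$ stay in a fixed compact set.

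**Lemma 1.** *Let $\Phi$ be a $C^1$ diffeomorphism between open subsets of $\mathbb R^n$, and let $g=\Phi^*\hat g$, where both metrics are in $W^{1,2}_{\rm loc}$. Then $\Phi\in W^{2,2}_{\rm loc}$ and*
$$
\partial_i\partial_j\Phi^a=\Gamma^k_{ij}\partial_k\Phi^a-(\hat\Gamma^a_{bc}\circ\Phi)\,\partial_i\Phi^b\partial_j\Phi^c. \tag{5}
$$
*If $R(\hat g)\in L^1_{\rm loc}$, then $R(g)=\Phi^*R(\hat g)$. If both metrics are $C^1$ (respectively $C^{1,\alpha}_{\rm loc}$), then $\Phi$ is $C^2$ (respectively $C^{2,\alpha}_{\rm loc}$).*

*Proof.* Put $P=D\Phi$ and $G=\hat g\circ\Phi\in W^{1,2}_{\rm loc}$, so that $g=P^\top GP$. Write
$$P_z=P(\cdot+z),\qquad \delta_zf=\frac{f(\cdot+z)-f}{|z|},\qquad N_z=\tfrac12(P_z+P)^\top G.$$
Then
$$
N_z\,\delta_zP+(N_z\,\delta_zP)^\top=\delta_zg-P_z^\top(\delta_zG)P_z ,
$$
and the right side is bounded in $L^2_{\rm loc}$ as $z\to0$.

On a small ball $B$ about $x_0$, and for small $z$, the matrix $N_z$ is as close as we wish to the invertible constant matrix $N=P(x_0)^\top G(x_0)$. Apply Korn's inequality to the uniformly bounded maps $N\delta_z\Phi$, and absorb the term containing $(N_z-N)\delta_zP$. This bounds $\delta_zP$ in $L^2(B)$. Hence $\Phi\in W^{2,2}_{\rm loc}$.

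Now work locally and mollify. We get smooth diffeomorphisms $\Phi_m\to\Phi$ in $C^1\cap W^{2,2}$ and smooth metrics $\hat g_m\to\hat g$ in $C^0\cap W^{1,2}$. If $f_m\to f$ in $L^2_{\rm loc}$, then $f_m\circ\Phi_m^{\pm1}\to f\circ\Phi^{\pm1}$ in $L^2_{\rm loc}$, as one sees by approximating $f$ by continuous functions. Therefore $\Phi_m^*\hat g_m\to g$ and $\Phi_{m*}\varphi\to\Phi_*\varphi$ in $C^0\cap W^{1,2}$.

Passing to the limit in the smooth transformation laws gives (5) and $\langle R(g),\varphi\rangle=\langle R(\hat g),\Phi_*\varphi\rangle$. If $R(\hat g)\in L^1_{\rm loc}$, the last pairing is an ordinary integral, so $R(g)=\Phi^*R(\hat g)$. The final assertion follows from (5). ∎

## 3. An elliptic gauge for Dini metrics

For a matrix $k$, put $Tk=k-\frac12(\operatorname{tr}k)I$. Our gauge condition is
$$
\operatorname{div}Tg=0\quad\text{in distributions}. \tag{6}
$$
For smooth $g$ it says that the inverse chart is a harmonic map from Euclidean space to $(M,g)$. With $\beta=\operatorname{div}Tg$, formula (1) gives
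$$\sum_iS(g)_{ijil}=\tfrac12(-\Delta g_{jl}+\partial_j\beta_l+\partial_l\beta_j).$$
So (6) implies
$$
\Delta g_{jl}=-2\sum_iS(g)_{ijil}. \tag{7}
$$

**Proposition 2.** *Let $g$ be a Dini metric near $0\in\mathbb R^n$. There is a $C^1$ diffeomorphism $\Phi$, defined near $0$, such that $\tilde g=\Phi_*g$ satisfies (6). If $g\in W^{1,2}_{\rm loc}$, then $\tilde g\in W^{1,2}_{\rm loc}$.*

*Proof.* **Step 1: the equation.** Let $\eta=g(0)$. For a small symmetric matrix $h$ and a small matrix $Z$, set $P=I+\eta^{-1}Z$ and
$$
A(h,Z)=\det P\cdot T\big(P^{-\top}(\eta+h)P^{-1}-\eta\big)\,P^{-\top}.
$$
Taylor expansion gives
$$
A(h,Z)=Th-T(Z+Z^\top)+\mathcal N(h,Z),
$$
where $\mathcal N$ is smooth and $\mathcal N=O(|h|^2+|Z|^2)$.

Fix a smooth compactly supported function $\chi$ equal to $1$ on $\{|h|,|Z|\le1\}$. For small $\delta>0$, define globally
$$
F(h,Z)=Th+\chi(h/\delta,Z/\delta)\,\mathcal N(h,Z).
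$$
The second term has Lipschitz constant $O(\delta)$. Let $\varepsilon=\varepsilon(n)\le\frac12$ be the number fixed in Step 3. Choose $\delta$ so small that $|\eta^{-1}Z|\le\frac12$ for $|Z|\le\delta$, and
$$
|F(h,Z)-F(h',Z')|\le C|h-h'|+\varepsilon|Z-Z'|,\qquad C=C(n). \tag{8}
$$
Note that $F(0,0)=0$.

Take a cutoff $\zeta\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. For small $\lambda>0$ put
$$h(x)=\zeta(x)\big(g(\lambda x)-\eta\big).$$
Then $\|h\|_\infty\le\omega(2\lambda)$. The modulus of continuity of $h$ satisfies $\omega_h(r)\le\omega(\lambda r)+Cr\,\omega(2\lambda)$ for $r\le1$. By the Dini condition,
$$
\kappa:=\|h\|_\infty+\int_0^1\omega_h(r)\,\frac{dr}r\longrightarrow0\qquad(\lambda\to0).
$$
Condition (6) is invariant under dilations and under multiplication of the metric by a constant. It therefore suffices to treat the metric $\eta+h$.

**Step 2: a weak solution.** Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^n;\mathbb R^{n\times n})$ onto the closed subspace of gradients of $W^{1,2}_{\rm loc}$ maps. By (8), the map $Z\mapsto\Pi F(h,Z)$ is a contraction. Its fixed point $Z=Du$ solves
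$$
\Delta u=\operatorname{div}F(h,Du). \tag{9}
$$
Since $\Pi$ commutes with translations, (8) also gives
$$
\|Z\|_{L^2}\le C\|h\|_{L^2},\qquad \|Z(\cdot+z)-Z\|_{L^2}\le C\|h(\cdot+z)-h\|_{L^2}.
$$
In particular, $Z\in W^{1,2}$ if $g\in W^{1,2}_{\rm loc}$.

**Step 3: $Z$ is continuous and small.** Let $B=B_r(x)$ with $r\le1$, and write $E(r)=E_0(Z;B_r(x))$. Let $H$ be harmonic in $B$ with $u-H\in W_0^{1,2}(B)$. Testing (9) with $u-H$ gives
$$
\|Z-DH\|_{2,B}\le\|F(h,Z)-F(h(x),Z_B)\|_{2,B}\le C\omega_h(r)+\varepsilon E(r).
$$
Dirichlet's principle gives $\|DH-Z_B\|_{2,B}\le E(r)$. By harmonic decay applied to $DH$,
$$
E(\theta r)\le(C\theta+\theta^{-n/2}\varepsilon)E(r)+C\theta^{-n/2}\omega_h(r).
$$
Fix $\theta=\theta(n)$ and then $\varepsilon=\varepsilon(n)$ so that the first bracket is at most $\frac12$. Then $E(\theta^k)\le a_k$ for every $x$, where
$$
a_0=C\|h\|_\infty,\qquad a_{k+1}=\tfrac12a_k+C\omega_h(\theta^k),\qquad\text{so that}\quad\sum_ka_k\le C\kappa .
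$$
The functions $Z^{(k)}(x)=Z_{B_{\theta^k}(x)}$ are continuous, and they satisfy
$$
|Z^{(0)}|\le C\kappa,\qquad|Z^{(k+1)}-Z^{(k)}|\le\theta^{-n/2}a_k. \tag{10}
$$
Thus they converge uniformly, and their limit equals $Z$ almost everywhere. Hence $u\in C^1$ and $\|Du\|_\infty\le C\kappa$. Fix $\lambda$ so small that $|h|,|Du|\le\delta$ everywhere, and normalize $u(0)=0$.

**Step 4: the chart.** The cutoff $\chi$ now equals $1$ along the solution. Since $\operatorname{div}T(Du+Du^\top)=\Delta u$, equation (9) becomes $\operatorname{div}A(h,Du)=0$.

The map $\Phi(x)=x+\eta^{-1}u(x)$ is a $C^1$ diffeomorphism of $\mathbb R^n$, because $P=D\Phi$ satisfies $|P-I|\le\frac12$. The metric $\tilde g=\Phi_*(\eta+h)$ is given by
$$\tilde g\circ\Phi=P^{-\top}(\eta+h)P^{-1}.$$
For $\varphi\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, a change of variables gives
$$
\int T(\tilde g-\eta):D\varphi\,dy=\int A(h,Du):D(\varphi\circ\Phi)\,dx=0 ,
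$$
since $\varphi\circ\Phi\in C^1_c$. This is (6). If $g\in W^{1,2}_{\rm loc}$, then Step 2 and the formula for $\tilde g\circ\Phi$ show that $\tilde g\in W^{1,2}_{\rm loc}$. ∎

## 4. Regularity in the gauge

**Lemma 3.** *Let $f$ be a continuous vector-valued function on an open subset of $\mathbb R^n$. Suppose that for all small $r$, locally uniformly in $x$, there is a harmonic function $H$ on $B_r=B_r(x)$ with*
$$
\|f-H\|_{2,B_r}\le C\,(\operatorname{osc}_{B_{2r}}f)^{1/2}E_0(f;B_{2r})+Cr^2 . \tag{11}
$$
*Then $f\in C^{1,1/4}_{\rm loc}$. The interior bounds depend only on the constants in the hypothesis, on $\sup|f|$, and on the modulus of continuity of $f$.*

*Proof.* Write $E_j(r)=E_j(f;B_r(x))$, and let $d(r)$ be the right side of (11). Harmonic decay and the triangle inequality give
$$
E_j(\theta r)\le C\theta^{j+1}E_j(r)+C\theta^{-n/2}d(r),\qquad j=0,1,\quad\theta\le\tfrac12. \tag{12}
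$$

First take $j=0$, and put $s=2r$ and $\tau=\theta/2$. Then
$$
E_0(\tau s)\le\big(C\tau+C\tau^{-n/2}(\operatorname{osc}_{B_s}f)^{1/2}\big)E_0(s)+C_\tau s^2 .
$$
Fix $\tau$ with $C\tau\le\frac12\tau^{5/6}$. By continuity of $f$, the bracket is at most $\tau^{5/6}$ for all small $s$, locally uniformly in $x$. Iteration gives $E_0(s)\le Cs^{5/6}$, so $f\in C^{0,5/6}_{\rm loc}$.

Consequently $d(r)\le Cr^{5/12+5/6}=Cr^{5/4}$. Now use (12) with $j=1$ and with $\theta$ so small that $C\theta^2\le\theta^{3/2}$. Iteration gives $E_1(r)\le Cr^{5/4}$, and Campanato's criterion concludes the proof. ∎

**Proposition 4.** *Under the hypotheses of Theorem A, the charts of Proposition 2 are regular, and in them $g\in W^{2,q}_{\rm loc}$ for all $q<\infty$.*

*Proof.* In such a chart $g$ is continuous and in $W^{1,2}_{\rm loc}$. Its curvature is locally bounded by Lemma 1. By (1) and (7), on relatively compact subsets,
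$$
\Delta g=b,\qquad |b|\le C(|Dg|^2+1). \tag{13}
$$
Since $b\in L^1_{\rm loc}$, we may test (13) with bounded, compactly supported $W^{1,2}$ functions.

Put $o=\operatorname{osc}_{B_{2r}}g$ and $E=E_0(g;B_{2r})$. Test with $\zeta^2(g-g_{B_{2r}})$, where $\zeta\in C_c^\infty(B_{2r})$ is a cutoff with $\zeta=1$ on $B_r$ and $|D\zeta|\le C/r$. The quadratic term in $b$ contributes at most $Co\int\zeta^2|Dg|^2$. For small $r$ this can be absorbed, because $g$ is continuous. We obtain
$$
\|Dg\|_{2,B_r}^2\le C(r^{-2}E^2+E)\le C(r^{-2}E^2+r^2).
$$

Let $H$ be harmonic on $B_r$ with the same boundary values as $g$. The maximum principle gives $|g-H|\le Co$. Put $X=\|g-H\|_{2,B_r}$. Poincaré's inequality and (13), tested with $g-H$, give
$$
X^2\le Cr^2\|D(g-H)\|^2_{2,B_r}\le Cr^2\big(o\,\|Dg\|^2_{2,B_r}+X\big)\le Co\,(E^2+r^4)+Cr^2X .
$$
Hence $X\le Co^{1/2}E+Cr^2$, which is (11).

By Lemma 3, $g\in C^{1,1/4}_{\rm loc}$. Then $\Delta g\in L^\infty_{\rm loc}$ by (13), and the Calderón–Zygmund estimates give $g\in W^{2,q}_{\rm loc}$ for all $q<\infty$. ∎

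The constants in this proof depend only on bounds for $g$, $g^{-1}$ and $R$, and on the modulus of continuity of $g$ in the chart. They do not depend on $\|Dg\|_{L^2}$.

## 5. The exponential map: proof of Theorem A

Proposition 4 gives the first assertion of part 1. Steps 1–4 below use only that $M$ is covered by regular charts.

**Step 1: smooth approximation.** Work in a regular chart centered at $0$, and let $\eta=g(0)$. Replace $g$ by $\eta+\zeta(g-\eta)$, where $\zeta$ is a cutoff with small support and $\zeta=1$ near $0$. The difference $S(\zeta(g-\eta))-\zeta S(g)$ contains at most first derivatives of $g$. So we may assume that $g$ is a $C^1$ metric on $\mathbb R^n$ with bounded curvature, uniformly close to $\eta$, and equal to $\eta$ outside a compact set.

Let $g_m=g*\rho_{1/m}$ be standard mollifications. Then $\Gamma_m\to\Gamma$ uniformly, and the tensors
$$
R(g_m)=S(g)*\rho_{1/m}+Q(g_m) \tag{14}
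$$
are uniformly bounded. All constants below are independent of $m$ and of the base point.

Geodesics of $g$ and of $g_m$ satisfy $|\ddot\gamma|\le C|\dot\gamma|^2$. Hence there is $r_0>0$ such that every such geodesic with initial velocity $|v|\le4r_0$ extends to $[0,1]$ and satisfies $|\dot\gamma|\le2|v|$ there. Parallel transport $\mathcal P(t)$ along it satisfies
$$|\mathcal P(t)^{\pm1}-I|\le C|v|.$$

Write a $g_m$-Jacobi field as $J=\mathcal Pz$. Then
$$
\ddot z+K_m(t)z=0,\qquad|K_m|\le C|v|^2,\qquad \dot J=\mathcal P\dot z-\Gamma_m(\dot\gamma,J). \tag{15}
$$
In particular, $|J|+|\dot J|$ is uniformly comparable to $|z|+|\dot z|$. By Gronwall's inequality, the geodesic flow $\phi^m_t$ of $g_m$ satisfies
$$
|D\phi^m_t(x,v)|\le C\qquad(0\le t\le1,\ |v|\le4r_0). \tag{16}
$$
If $z(0)=0$ and $\dot z(0)=w$, then (15) gives $|z(1)-w|\le C|v|^2|w|$. Thus
$$
|D\exp_p^{g_m}(v)-\mathcal P^m_v|\le C|v|^2 . \tag{17}
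$$

**Step 2: uniqueness.** Geodesics of $g$ exist by Peano's theorem. Let $c=(\gamma,\dot\gamma)$ be any one of them with $|\dot\gamma(0)|\le r_0$. Let $X$ and $X_m$ be the geodesic vector fields of $g$ and $g_m$. Differentiating $s\mapsto\phi^m_{t-s}(c(s))$ gives
$$
c(t)-\phi_t^m(c(0))=\int_0^tD\phi^m_{t-s}(c(s))\,(X-X_m)(c(s))\,ds .
$$
By (16), the right side is $O(\|\Gamma-\Gamma_m\|_\infty)$. Hence $c(t)=\lim_m\phi^m_t(c(0))$ is determined by $c(0)$. Rescaling and reversing the parameter gives uniqueness for all initial data. This completes part 1.

**Step 3: estimates.** By Step 2, $\exp_p^{g_m}\to\exp_p$ uniformly on $B_{r_0}$. The coefficients of the parallel transport equations also converge uniformly, so $\mathcal P_v^m\to\mathcal P_v$ uniformly. By (17), $\exp_p$ is Lipschitz and $D\exp_p^{g_m}\to D\exp_p$ weakly-$*$ in $L^\infty$.

Inequality (17) passes to this limit. So does the smooth Gauss lemma
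$$g_m\big(D\exp_p^{g_m}(v)w,\mathcal P^m_vv\big)=g_m(p)(w,v),$$
because it is linear in the weakly convergent factor. This proves (2). Both statements in (2) are invariant under $C^1$ changes of chart, up to the constants, so part 3 follows.

In the regular chart we now have $|D\exp_p(v)-I|\le C|v|$ almost everywhere. Thus, for $r\le r_0$,
$$
|\exp_pv-\exp_pw-(v-w)|\le Cr\,|v-w|\qquad(v,w\in B_r). \tag{18}
$$
This gives strong differentiability at $0$. Fix $r$ with $Cr\le\frac12$. By (18) and the contraction principle, $\exp_p$ maps $B_r$ bi-Lipschitz onto an open set containing $B_{r/2}(p)$. The local bi-Lipschitz property and strong differentiability are preserved by $C^1$ changes of chart.

If $R$ is continuous, then it is continuous in the regular chart by Lemma 1, and the tensors (14) converge uniformly. So the coefficients $K_m$ in (15) converge uniformly, and hence so does $D\exp_p^{g_m}$. In this case $\exp_p$ is a $C^1$ diffeomorphism on $B_r$.

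**Step 4: totally normal neighborhoods.** We follow Whitehead's argument, as in [KSS]. Let $4\delta<r$ and $p,q\in B_\delta(0)$. There is a unique $v\in B_r$ with $\exp_pv=q$. By (18), $|v|<4\delta$, and $\gamma(t)=\exp_p(tv)$ stays in $B_{7\delta}(0)$ for $0\le t\le1$. For small $\delta$,
$$
(|\gamma|^2)''=2|\dot\gamma|^2-2\gamma\cdot\Gamma(\dot\gamma,\dot\gamma)\ge0 ,
$$
so $\gamma$ stays in $B_\delta(0)$. Therefore the open set $\{v\in B_r:\exp_pv\in B_\delta(0)\}$ is star-shaped, and $\exp_p$ maps it bi-Lipschitz onto $B_\delta(0)$. Thus $B_\delta(0)$ is a normal neighborhood of each of its points. This completes part 2.

**Step 5: stability.** Now let $g_m$ be as in part 4, in a smooth chart centered at $p$. For large $m$, apply the construction of Proposition 2 to $g$ and $g_m$ with the same $\eta$, $F$ and sufficiently small $\lambda$.

By (8), $\|Z_m-Z\|_{L^2}\le C\|h_m-h\|_{L^2}\to0$. Hence $Z_m^{(k)}\to Z^{(k)}$ uniformly for each $k$. The common Dini modulus allows us to choose the summable bounds $a_k$ in (10) independently of $m$. So $Z_m\to Z$ uniformly, and $\Phi_m\to\Phi$ in $C^1_{\rm loc}$.

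The metrics $\Phi_{m*}g_m$ therefore converge uniformly near $0$, and their curvatures are uniformly bounded by Lemma 1. By the remark after Proposition 4, they are bounded in $C^{1,1/4}$ near $0$, so they converge in $C^1$. The Arzelà–Ascoli theorem and uniqueness of the limiting geodesics give uniform convergence of their exponential maps near $0$. Transforming back proves part 4. ∎

## 6. The converse: proof of Theorem B

Suppose that regular charts cover $M$. Then (2) and (18) hold by §5. Since $\mathcal P_v$ is an isometry, $e_p=\exp_p$ satisfies (3).

Conversely, suppose that $g$ is Dini and admits second-order normal coordinates. Condition (3) is preserved by a $C^1$ change of chart $\Phi$: replace $e_p$ by $\Phi\circ e_p\circ D\Phi(p)^{-1}$, and adjust $r$, $C$ and $\sigma$. By Proposition 2 we may therefore assume that $g$ is continuous and satisfies both (3) and (6).

Let $B=B_r(p)$ with $r$ small, and let $\eta=g(p)$. All estimates below are locally uniform in $p$. By (3), the local inverse $\Psi=e_p^{-1}$ is defined and Lipschitz on $B$. Almost everywhere on $B$,
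$$
|\Psi|\le2r,\qquad|D\Psi-I|\le C\sigma(2r),\qquad g=D\Psi^\top\eta\,D\Psi+O(r^2).
$$
Put $L=(D\Psi)_B$ and $w(x)=L^\top\eta\,(\Psi(x)-Lx)$. Then $(Dw)_B=0$ and $|Dw|\le C\sigma(2r)$. Expanding about $L$ gives
$$
g=L^\top\eta L+Dw+Dw^\top+Y,\qquad|Y|\le C(|Dw|^2+r^2). \tag{19}
$$
Subtracting means, we find $Dw+Dw^\top=(g-g_B)-(Y-Y_B)$. Korn's inequality in $L^4$ gives
$$
\|Dw\|_{4,B}\le C\|g-g_B\|_{4,B}+C\sigma(2r)\|Dw\|_{4,B}+Cr^2 .
$$
For small $r$ the middle term can be absorbed. Hence
$$
\|Y\|_{2,B}\le C\|g-g_B\|_{4,B}^2+Cr^2\le C(\operatorname{osc}_Bg)\,E_0(g;B)+Cr^2 . \tag{20}
$$

The operator $S$ annihilates constants and tensors of the form $Dw+Dw^\top$. So (19) gives $S(g)=S(Y)$ in $B$. Extend $Y$ by zero. By Plancherel's theorem there is $k\in L^2(\mathbb R^n)$ with
$$\Delta k_{jl}=-2\sum_iS(Y)_{ijil},\qquad \|k\|_{L^2}\le C\|Y\|_{L^2}.$$
By (7), $H=g-k$ is harmonic in $B$. By (20), it satisfies (11) with $f=g$. Lemma 3 gives $g\in C^1$.

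Now (20) improves to $\|Y\|_{2,B}\le Cr^2$. For a standard mollifier $\rho_r$ supported in $B_r(0)$,
$$
|(S(g)*\rho_r)(p)|=|(S(Y)*\rho_r)(p)|\le Cr^{-2}\|Y\|_{2,B}\le C ,
$$
uniformly in small $r$ and locally uniformly in $p$. Thus $S(g)\in L^\infty_{\rm loc}$. Since $Q(g)$ is continuous, the chart is regular.

The last assertion of Theorem B follows from Proposition 4 and Lemma 1. ∎

## 7. Examples: proof of Theorem C

Let $\eta=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$, with $\epsilon_i=\pm1$, have the desired signature.

### Part 1: continuous curvature without $C^{1,1}$ charts

We first find a continuous function that is nowhere locally the divergence of a Lipschitz vector field. This phenomenon is due to Preiss [P] and McMullen [Mc], and we follow McMullen's duality argument.

Ornstein [O] proved that there is no constant $C$ such that
$$
\|\partial_1\partial_2\psi\|_{L^1}\le C\big(\|\partial_1^2\psi\|_{L^1}+\|\partial_2^2\psi\|_{L^1}\big)\qquad\text{for all }\psi\in C_c^\infty(\mathbb R^2).
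$$
By scaling, the inequality fails on every disc. So for each disc $D$ in a countable base of $\mathbb T^2$, the functionals
$$
f\mapsto\int f\,\partial_1\partial_2\psi,\qquad\psi\in C_c^\infty(D),\quad\|\partial_1^2\psi\|_{L^1}+\|\partial_2^2\psi\|_{L^1}\le1,
$$
have unbounded norms on $C(\mathbb T^2)$. By the Banach–Steinhaus and Baire theorems, there is a single $f\in C(\mathbb T^2)$ on which each of these countably many families is unbounded.

If $f=\operatorname{div}X$ on $D$ with $X$ Lipschitz, then
$$
\int f\,\partial_1\partial_2\psi=\int(\partial_2X_1\,\partial_1^2\psi+\partial_1X_2\,\partial_2^2\psi)
$$
would be bounded over the family, which is impossible. By the Schauder estimates, every Hölder function is locally the divergence of a Lipschitz field. We conclude:

$(*)$ *On no disc is $f$ the sum of a Hölder function and the divergence of a Lipschitz field.*

Subtract the mean of $f$ and multiply by a small constant. We can then solve $\Delta u=f$ on $\mathbb T^2$ with $|u|<\frac12$ and $u\in W^{2,q}$ for all $q<\infty$. On $\mathbb T^n$ put
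$$
g=\eta+u(x^1,x^2)\big((dx^1)^2+(dx^2)^2\big).
$$
Up to symmetries, the only nonzero component of $S(g)$ is $S_{1212}=-f/2$. The tensor $Q(g)$ is Hölder continuous. So $R$ is continuous.

Suppose that $g=\Phi^*\hat g$ on an open set, where $\Phi$ is a $C^1$ diffeomorphism and $\hat g\in C^{1,1}$. By Lemma 1, $\Phi\in C^{2,1/2}_{\rm loc}$ and $R(g)=\Phi^*R(\hat g)$. The functions
$$
X_j=(\hat\Gamma_{a,bc}\circ\Phi)\,\partial_1\Phi^a\,\partial_2\Phi^b\,\partial_j\Phi^c\qquad(j=1,2)
$$
are locally Lipschitz. Formula (1) for $\hat g$ and the chain rule give, almost everywhere,
$$
R(g)_{1212}=\partial_1X_2-\partial_2X_1+(\text{a locally Hölder function}).
$$
By Fubini's theorem, this identity holds almost everywhere on some slice on which $x^3,\dots,x^n$ are constant. Since $R_{1212}=-f/2+Q_{1212}$, this contradicts $(*)$. ∎

**The question of Kapovitch and Lytchak.** Take $n=2$ and $\eta=I$. The mollifications of $g$ converge uniformly and have uniformly bounded curvature, by (14). By Cheeger's lemma, their injectivity radii are bounded below. Hence the limit $(\mathbb T^2,g)$ has two-sided curvature bounds in Alexandrov's sense (see [BN] and [KL, §1.2]).

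A distance-preserving homeomorphism between Hölder continuous Riemannian metrics is a $C^1$ diffeomorphism [CH, T]. So any chart in which this distance came from a $C^{1,1}$ metric would be a $C^1$ chart. By part 1, no such chart exists.

### Part 2: the Dini condition

We use a spiral map, as in the classical examples of nondifferentiable isometries (cf. [CH]).

Choose $\rho\in C_c^\infty(0,1)$ with $\rho\ge0$ and $\int\rho=1$. For $t\ge0$ put
$$
w(t)=\int\omega(e^{-t-s})\rho(s)\,ds,\qquad\vartheta(t)=\log\Big(1+\int_0^tw\Big),\qquad a=\vartheta'.
$$
Concavity of $\omega$ gives $e^{-1}\omega(e^{-t})\le w(t)\le\omega(e^{-t})$ and $|w'|\le w$. It follows that $\vartheta(t)\to\infty$ and $\vartheta(t)=O(\log t)$ as $t\to\infty$, and that
$$
0<a\le w,\qquad|a'|\le Ca,\qquad\int_0^\infty a^2<\infty .
$$

Fix a matrix $\Lambda\ne0$ with $\Lambda^\top\eta+\eta\Lambda=0$. With $t=\log(1/|x|)$, let $\Phi(x)=e^{\vartheta(t)\Lambda}x$. Then
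$$
D\Phi=e^{\vartheta\Lambda}N,\qquad N=I-a(t)\,\Lambda\frac{xx^\top}{|x|^2}.
$$
So $g=\Phi^*\eta=N^\top\eta N$ is a smooth flat metric on a small punctured ball. Set $g(0)=\eta$. We have
$$
|g-\eta|\le C\omega(|x|),\qquad|Dg|\le \frac{Ca(t)}{|x|}\le \frac{C\omega(|x|)}{|x|} .
$$
These bounds and concavity show that $g$ has modulus $C\omega$; one treats the cases $|x-y|\le|x|/2$ and $|x-y|>|x|/2$ separately. Moreover,
$$\int|Dg|^2\le C\int_0^\infty a^2e^{-(n-2)t}\,dt<\infty,$$
so $g\in W^{1,2}$.

Since $n\ge2$, there are cutoffs $0\le\chi_m\le1$ that vanish near $0$, with $\chi_m\to1$ almost everywhere and $D\chi_m\to0$ in $L^2$. By (4) and dominated convergence, $\langle R,\varphi\rangle=\lim\langle R,\chi_m\varphi\rangle=0$. Thus $R=0$ on the whole ball.

Suppose that $\gamma(0)=0$, that $\gamma'(0+)=v\ne0$, and that $\gamma$ is a geodesic for small $s>0$. Then $\Phi(\gamma(s))$ is affine in $s$. It tends to $0$ as $s\to0$, because $\vartheta=O(\log t)$. So $\Phi(\gamma(s))=s\xi$ for some $\xi\in\mathbb R^n$.

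With $\tau(s)=\vartheta(\log(1/|\gamma(s)|))$, we get
$$e^{-\tau(s)\Lambda}\xi=\gamma(s)/s\to v\qquad(s\to0).$$
The function $\tau$ is continuous and tends to $\infty$ as $s\to0$. Hence $\lim_{\tau\to\infty}e^{-\tau\Lambda}\xi=v$. The limit of an orbit is a fixed point, so $v\in\ker\Lambda$. ∎

### Part 3: the curvature bound

This is a variant of the examples of Hartman and Wintner [HW]. Write $y=x^2$, and define $V$ by $V''(y)=k(|y|)$ and $V(0)=V'(0)=0$. Near $0$ put
$$
g=\frac{\epsilon_1\,(dx^1)^2}{1-\epsilon_1\epsilon_2V(y)}+\sum_{i\ge2}\epsilon_i(dx^i)^2 .
$$
Then $g\in C^1$ and $|D^2g|\le Ck(|y|)$.

A geodesic from $0$ with small initial velocity $(c,s,0,\dots,0)$, where $c,s>0$, satisfies $\ddot y=\frac12c^2V'(y)$. In particular, $y$ is increasing. For $0\le y\le\delta$ we have $V'(y)\ge k(\delta)y$. Comparison with the linear equation gives
$$
y(1)\ge\min\Big\{\delta,\ s\,\frac{\sinh\mu}{\mu}\Big\},\qquad\mu=c\sqrt{k(\delta)/2}.
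$$
Letting $s\to0$ and then $\delta\to0$ shows that $y(1)/s\to\infty$ as $s\to0$. By symmetry, the initial velocity $(c,-s,0,\dots,0)$ gives the value $-y(1)$. So $\exp_0$ is not Lipschitz near $(c,0,\dots,0)$, and $c>0$ can be taken arbitrarily small. ∎
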